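\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cL}{\mathcal L}
\newcommand{\dr}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Connected correlations of symmetric exclusion]{Connected correlations of the symmetric exclusion process out of equilibrium: all orders and all dimensions}
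\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Macroscopic fluctuation theory predicts that the connected $k$-point correlation of a diffusive lattice gas out of equilibrium has order $N^{-(k-1)d}$ at distances of order $N$. We prove this for the symmetric simple exclusion process,for every $k\ge2$ and $d\ge1$. The result holds for arbitrary deterministic or product initial data, and in the bulk of boundary-driven steady states on arbitrary domains.

Our bound covers all separations down to the lattice spacing. On $\Z^d$ at time $t$, the joint cumulant of $k$ sites at mutual distances at least $r\le\sqrt t$ is at most
$Ct^{-k/2}\int_r^{2\sqrt t}\ell^{-(k-1)(d-1)}\dr\ell$.
This is optimal at diffusive separation in every dimension, and for every $r$ when $d=1$. At distinct macroscopic points, the rescaled cumulants converge to the derivatives of the large deviation pressure whenever the latter exists.

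We also prove an inequality with a sharp constant, valid on every graph, which bounds the $v$-functions of all orders by pair covariances. The proofs combine the stability of the generating polynomial with interior estimates for a discrete heat equation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the symmetric simple exclusion process, particles perform symmetric random walks, and jumps onto occupied sites are suppressed. In equilibrium the occupation variables are independent. Out of equilibrium, the conservation of particles creates correlations which are weak but extend across the whole diffusive length scale.

These correlations are measured by the \emph{connected correlation functions}, that is, the joint cumulants $\kappa(x_1,\dots,x_k)$ of the occupation variables at distinct sites. Let $N$ be the macroscopic length, which is the size of the system in a steady state and $\sqrt t$ for a system relaxing on $\Z^d$. Macroscopic fluctuation theory \cite{BDGJL09,BDGJL15} predicts that at distinct points $u_i\in\R^d$,
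\begin{equation}\label{eq:pred}
\kappa(Nu_1,\dots,Nu_k)\approx N^{-(k-1)d}\,c_k(u_1,\dots,u_k),
\end{equation}
where $c_k$ is the $k$th functional derivative of the large deviation pressure. This involves strong cancellations, since a cumulant is an alternating sum of terms of order one. The prediction is classical for $k=2$ \cite{Spo}, and for all $k$ it is accessible through the exact solution of the one-dimensional steady state \cite{DLS07}. To our knowledge it has remained open for general $k$ in steady states of dimension $d\ge2$, and for time-dependent states in any dimension.

In this paper we do the following.
\begin{enumerate}
\item We prove the order of magnitude in \eqref{eq:pred} for all $k$ and $d$, as part of a bound which covers every separation down to the lattice spacing.
\item We show that this order is attained, and that \eqref{eq:pred} holds as a pointwise limit whenever the pressure exists.
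\item We bound the centered moments of all orders, known as $v$-functions, by pair covariances.
\end{enumerate}

\subsection{Background}
Long-range correlations in the steady state were established by Spohn \cite{Spo}. Estimates on higher correlations underlie the correlation function approach to hydrodynamics of De Masi and Presutti \cite{DP}; see also \cite{FPSV,DPTV}. More recently, cumulant bounds of all orders have been used to study singular stochastic PDEs driven by an exclusion process \cite{EH,EHX}.

The large deviations of the empirical density are well understood \cite{KOV,DLS02,BG,Far}. By themselves they do not give \eqref{eq:pred}. They yield convergence of a logarithmic moment generating function at real, macroscopic arguments. The prediction concerns its derivatives of order $k$ with respect to single lattice sites.

\subsection{Definition and assumptions for the model}
Let $V$ be a finite set, with symmetric rates $c(x,y)\ge0$ and reservoir rates $\alpha(x),\beta(x)\ge0$. The \emph{symmetric exclusion process} $\eta_t\in\{0,1\}^V$ evolves as follows. For each unordered pair $\{x,y\}$, the values at $x$ and $y$ are exchanged at rate $c(x,y)$. The value at $x$ is set to $1$ at rate $\alpha(x)$ and to $0$ at rate $\beta(x)$. We also allow $V=\Z^d$, with rate one on nearest-neighbor edges and no reservoirs.

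A polynomial is \emph{stable} if it does not vanish when all of its variables have positive imaginary part. A law on $\{0,1\}^V$ is \emph{strongly Rayleigh} if $\E\prod_{x\in A}w_x^{\eta(x)}$ is stable for each finite $A\subset V$.

\begin{ass}\label{ass}
Throughout the paper, the law of $\eta_0$ is strongly Rayleigh.
\end{ass}

This includes all product measures, and in particular all deterministic configurations. Our estimates require the system to look like $\Z^d$ only near the sites being observed. We write $|\cdot|$ for the supremum norm, and $x\sim y$ for nearest neighbors of $\Z^d$.

\begin{defn}[Regular points]
A site $x\in V\cap\Z^d$ is \emph{regular} if $\alpha(x)=\beta(x)=0$, its $2d$ lattice neighbors belong to $V$, and $c(x,y)=\ind_{\{y\sim x\}}$ for all $y\in V$. For $R\ge1$ and $\x=(x_1,\dots,x_k)\in(\Z^d)^k$, we call $(\x,t)$ \emph{$R$-regular} if $t\ge R^2$ and every lattice site within distance $R$ of some $x_i$ is regular.
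\end{defn}

\subsection{Examples satisfying the assumptions}

\begin{ex}[Relaxation on $\Z^d$]\label{ex:Zd}
If $V=\Z^d$ and $t\ge1$, then every $(\x,t)$ is $\sqrt t$-regular.
\end{ex}

\begin{ex}[Boundary-driven steady states]\label{ex:ness}
Let $D\subset\R^d$ be bounded and open, and let $V=ND\cap\Z^d$ with rate one on nearest-neighbor edges. Place reservoirs with arbitrary positive rates at the sites having a neighbor outside $V$. The stationary law is strongly Rayleigh, being a limit of the laws in Lemma \ref{lem:stable}. We may thus start from it and take $t$ as large as we like. For sites at distance of order $N$ from the boundary, we can take $R$ of order $N$. No smoothness of $D$ or of the reservoir rates is needed.
\end{ex}

\begin{ex}[Defects]
In a finite system we may add slow bonds, long-range bonds or further reservoirs at distance greater than $R$ from the observed sites. The constants below do not change.
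\end{ex}

\subsection{Setup and main results}
Let $\rho_t(x)=\E\eta_t(x)$. For distinct sites $\x=(x_1,\dots,x_k)$ define
\[
\kappa_t(\x)=\partial_{\zeta_1}\cdots\partial_{\zeta_k}\log\E\, e^{\sum_i\zeta_i\eta_t(x_i)}\Big|_{\zeta=0},
\qquad
v_t(\x)=\E\prod_{i=1}^k\big(\eta_t(x_i)-\rho_t(x_i)\big).
\]
We write $\kappa^{(k)}_t$ when the order needs to be displayed, so that $\kappa_t^{(1)}=\rho_t$.

\begin{thm}[Main result]\label{main1}
Let $d\ge1$ and $k\ge2$. There is a constant $C=C(k,d)$ with the following property. If $(\x,t)$ is $R$-regular, $1\le r\le R$, and $|x_i-x_j|\ge r$ for all $i\ne j$, then
\begin{equation}\label{eq:main}
|\kappa_t(\x)|\le CR^{-k}\int_r^{2R}\ell^{-(k-1)(d-1)}\dr\ell .
\end{equation}
Up to a constant, the right side is as follows.
\begin{itemize}
\item If $d=1$, it is $R^{-(k-1)}$, regardless of $r$.
\item If $d=2$ and $k=2$, it is $R^{-2}\log(2R/r)$.
\item In all other cases, it is $R^{-k}\,r^{k-(k-1)d}$.
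\end{itemize}
\end{thm}

When $r$ is comparable to $R$, all three cases give $R^{-(k-1)d}$, as predicted. When $d\ge3$ and $r=1$, we get the uniform bound $CR^{-k}$. The next result shows that \eqref{eq:main} cannot be improved at $r=R$. In particular it is optimal for every $r$ when $d=1$.

\begin{thm}[Optimality]\label{main2}
Let $V=\Z^d$ with $d\ge1$, and let $k\ge2$. There exist a periodic deterministic configuration $\eta_0$ and $c>0$ such that the following holds for all large $t$. There are sites $x_1,\dots,x_k$ at mutual distances at least $\sqrt t$ with
$|\kappa_t(\x)|\ge c\,t^{-(k-1)d/2}$.
\end{thm}

We next identify the limit in \eqref{eq:pred}.

\begin{thm}[Scaling limit]\label{main3}
Let $D\subset\R^d$ be open. Consider a sequence of systems $\eta^N$, observed at times $t_N$ with $\liminf t_N/N^2>0$. Assume that for each compact $D'\subset D$, all sites of $ND'\cap\Z^d$ are regular for large $N$. Assume also that the pressure
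\begin{equation}\label{eq:pressure}
\Lambda(\phi)=\lim_{N\to\infty}N^{-d}\log\E\exp\Big(\sum_x\phi(x/N)\,\eta^N_{t_N}(x)\Big)
\end{equation}
exists for every real $\phi\in C_c^\infty(D)$. Then for each $k\ge2$,
\[
N^{(k-1)d}\,\kappa_{t_N}\big(\lfloor Nu_1\rfloor,\dots,\lfloor Nu_k\rfloor\big)\longrightarrow c_k(u_1,\dots,u_k),
\]
locally uniformly over distinct points $u_i\in D$. The limit is the unique continuous function such that, for all $\phi_i\in C_c^\infty(D)$ with disjoint supports,
\begin{equation}\label{eq:ck}
\int c_k(u_1,\dots,u_k)\prod_i\phi_i(u_i)\dr u=\partial_{\zeta_1}\cdots\partial_{\zeta_k}\Lambda\Big(\sum_i\zeta_i\phi_i\Big)\Big|_{\zeta=0}.
\end{equation}
The existence of this derivative is part of the conclusion.
\end{thm}

By Varadhan's lemma, \eqref{eq:pressure} holds whenever the empirical density satisfies a large deviation principle at speed $N^d$. For such principles see \cite{KOV} in the time-dependent case, \cite{BG} for one-dimensional steady states, and \cite{Far} for steady states in higher dimensions.

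Our last result concerns the $v$-functions. Its first part involves no geometry.

\begin{thm}[$v$-functions]\label{main4}
For any system, any $t\ge0$, any $k\ge2$ and any distinct sites,
\begin{equation}\label{eq:v}
|v_t(\x)|\le\Big(\frac1k\sum_{i\ne j}|\kappa_t(x_i,x_j)|\Big)^{k/2}.
\end{equation}
Consequently there is $C=C(d)$, independent of $k$, such that for $R$-regular $(\x,t)$,
\begin{equation}\label{eq:v2}
|v_t(\x)|\le\big(Ck\,\gamma_d(R)\big)^{k/2},\qquad
\gamma_d(R)=\begin{cases}R^{-1},&d=1,\\ R^{-2}\log(2R),&d=2,\\ R^{-2},&d\ge3.\end{cases}
\end{equation}
If $d=1$, we also have $|v_t(\x)|\le C(k)R^{-\lceil k/2\rceil}$.
\end{thm}

For even $k$, equality holds in \eqref{eq:v} for $k/2$ independent pairs of sites, each pair holding one uniformly placed particle.

\subsection{Intuition and ideas of the proof}\

\smallskip\noindent
\textbf{1. Complex tilts.} The generating polynomial of $\eta_t$ has no zeros in a polydisc whose radius does not depend on the volume. Hence the density at a site stays bounded under small complex exponential tilts of all the other sites. Its Taylor coefficients are sums of cumulants against product test functions. Such a sum is therefore of order one, even if it has $R^{(k-1)d}$ terms. This is the predicted cancellation, but only in an averaged form.

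\smallskip\noindent
\textbf{2. From averages to points.} The cumulant of order $k$ solves a heat equation in $kd$ variables, with a source supported where two sites are adjacent. At separated sites it has a mean value property. We write this property with product test functions, so that the first step applies.

\smallskip\noindent
\textbf{3. Approaching the diagonal.} The source is quadratic in gradients of lower cumulants, which permits an induction on $k$. After subtracting its contribution, we are left with a function which is Lipschitz on scale $R$. Every tuple is within distance $O(\delta R)$ of one with separation $\delta R$. For small fixed $\delta$, the second step therefore controls this function everywhere. No logarithm is lost in \eqref{eq:main}, and no information is needed about the boundary or about early times.

\subsection{The broader picture and some open problems}\

\smallskip\noindent
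\textbf{1. Intermediate and unequal separations.} For $d\ge2$ we prove a matching lower bound only at diffusive separation. Also, \eqref{eq:main} uses only the smallest distance between the sites. When they form clusters on several scales, a finer bound should involve a spanning tree of the sites.

\smallskip\noindent
\textbf{2. Several times.} Our results concern a single time. It would be useful to have out of equilibrium the space-time bounds which \cite{EH} gives in equilibrium.

\smallskip\noindent
\textbf{3. Other lattice gases.} The prediction \eqref{eq:pred} is made for general diffusive systems away from phase transitions. Stability and the closed equations for the cumulants are both special features of our model.

\subsection{Previously known results}\

\smallskip\noindent
\textbf{1. Correlation estimates.} In $d=1$, polynomial bounds on the $v$-functions of each fixed order go back to \cite{DP,FPSV}. Extensions to systems with births and deaths appear in \cite{DPTV}. The point of Theorem \ref{main4} is its validity on all graphs and its explicit dependence on $k$. Bounds on $v$-functions do not imply \eqref{eq:pred}. For example, in $d=1$ the four-point $v$-function can have order $R^{-2}$, while the cumulant is $O(R^{-3})$. Cumulants of all orders were treated in \cite{DLS07} for the one-dimensional steady state, and in \cite{EH,EHX} for the equilibrium process at several times.

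\smallskip\noindent
\textbf{2. Stability.} Our main external input is the theorem of Borcea, Br\"and\'en and Liggett \cite{BBL} that symmetric exclusion preserves the strong Rayleigh property. Liggett \cite{Lig} used it to prove limit theorems for particle counts. Deriving cumulant bounds from a zero-free region is a classical Lee--Yang argument; see \cite{LPRS}. The case $k=2$ of Proposition \ref{prop:avg} is close to the spectral independence bounds of \cite{AASV,CLV}.

\smallskip\noindent
\textbf{3. Heat kernels.} Gaussian upper bounds for finitely many exclusion particles are due to Landim \cite{Lan}, and gradient bounds appear in \cite{EHX}. We include a short proof of the versions that we use.

\medskip\noindent
\textbf{Outline.} Section \ref{sec:stable} contains the consequences of stability. Section \ref{sec:eq} derives the equation for the cumulants. Section \ref{sec:sep} treats separated sites and proves Theorem \ref{main3}. Section \ref{sec:ind} proves Theorems \ref{main1} and \ref{main4}, and Section \ref{sec:low} proves Theorem \ref{main2}. Appendix \ref{app} proves the heat kernel bounds. Unless otherwise indicated, constants $C$ depend only on $k$ and $d$.

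\section{Stability and averaged correlations}\label{sec:stable}

We use the following results of \cite{BBL}.

\begin{thm}[\cite{BBL}, Sections 4 and 5]\label{thm:bbl}\
\begin{enumerate}
\item Product measures are strongly Rayleigh. So are marginals and weak limits of strongly Rayleigh laws.
\item Symmetric exclusion without reservoirs preserves the strong Rayleigh property.
\item Strongly Rayleigh laws are negatively associated: increasing functions of disjoint sets of sites have nonpositive covariance.
\item If $g$ is stable of degree $n$ with nonnegative coefficients, then its homogenization $g_H(w,w_0)=w_0^ng(w/w_0)$ is stable.
\end{enumerate}
\end{thm}

For finitely supported $z:V\to\mathbb C$, set
\[
F_t(z)=\E\prod_x\big(1+z_x\eta_t(x)\big),\qquad K_t=\log F_t,\qquad K_t(0)=0.
\]
The substitution $z_x=e^{\zeta_x}-1$ acts on each variable separately. Hence $\kappa_t(\x)$ is the coefficient of $z_{x_1}\cdots z_{x_k}$ in $K_t$.

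\begin{lem}\label{lem:stable}
The law of $\eta_t$ is strongly Rayleigh. Moreover $F_t(z)\ne0$ if $\re z_x>-1$ for all $x$.
\end{lem}

\begin{proof}
The extension of Theorem \ref{thm:bbl}(2) to reservoirs is known (see \cite{Wag}), and we recall the argument. Let the reservoir at $x$ act alone for a finite time. It fills an empty site with some probability $a$ and empties an occupied site with some probability $b$, where $a+b<1$. As a function of $w=w_x$, the generating polynomial $g$ becomes
\[
(1-a+aw)\,g\Big(\frac{b+(1-b)w}{1-a+aw}\Big).
\]
The M\"obius map has determinant $1-a-b>0$, so stability is preserved. The Trotter product formula and Theorem \ref{thm:bbl}(1)--(2) give the first claim.

If $\re w_x>0$ for all $x$, then $\mathrm i^ng(w)=g_H(\mathrm iw,\mathrm i)\ne0$ by Theorem \ref{thm:bbl}(4). Take $w=1+z$.
\end{proof}

\begin{prop}[Averaged bound]\label{prop:avg}
Let $k\ge2$, and let $f_2,\dots,f_k$ have finite, pairwise disjoint supports which do not contain the site $x$. Then
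\begin{equation}\label{eq:avg}
\Big|\sum_{y_2,\dots,y_k}\kappa_t(x,y_2,\dots,y_k)\prod_{i=2}^kf_i(y_i)\Big|\le2\rho_t(x)\prod_{i=2}^k\|f_i\|_\infty.
\end{equation}
Furthermore, if $\|z\|_\infty\le1/2$, then
\begin{equation}\label{eq:Kbound}
|K_t(z)|\le6\sum_x\rho_t(x)|z_x|.
\end{equation}
\end{prop}

\begin{proof}
Write $F_t(z)=A(z)\big(1+z_xb(z)\big)$, where $A=F_t|_{z_x=0}$. The function $b$ does not depend on $z_x$. By Lemma \ref{lem:stable} it is holomorphic for $\|z\|_\infty<1$. We have $b=\partial_xK_t|_{z_x=0}$ and $b(0)=\rho_t(x)$. If $b(z)\neq0$, then $F_t$ vanishes at $z_x=-1/b(z)$, which forces $\re(1/b(z))\ge1$. Thus
\[
\re b\ge0,\qquad |b|\le1.
\]

Suppose that $h$ is holomorphic on a unit polydisc and $\re h\ge0$. Then each nonconstant Taylor coefficient of $h$ has modulus at most $2\re h(0)$. To see this, express the coefficient as a Fourier coefficient of $2\re h$ on the torus of radius $s<1$, and let $s\uparrow1$.

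Normalize $\|f_i\|_\infty=1$ and apply this to $h(\zeta)=b(\sum_i\zeta_if_i)$. Since the supports are disjoint, the coefficient of $\zeta_2\cdots\zeta_k$ is the sum in \eqref{eq:avg}.

Next let $\|z\|_\infty\le1/2$, and apply the same fact to $\zeta\mapsto b(2\zeta z)$. Summing the series at $\zeta=1/2$ gives $|b(z)|\le3\rho_t(x)$. Hence $|\partial_xK_t(z)|=|b/(1+z_xb)|\le6\rho_t(x)$. Integrating along the segment from $0$ to $z$ proves \eqref{eq:Kbound}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:v}]
Consider the real monic polynomial
\[
Q(\xi)=\E\prod_{i=1}^k\big(\xi+\rho_t(x_i)-\eta_t(x_i)\big).
\]
Let $\im\xi>0$ and $u_i=\xi+\rho_t(x_i)$. Then
$Q(\xi)=\big(\prod_iu_i\big)\,\E\prod_i(1-1/u_i)^{\eta_t(x_i)}$.
This is nonzero, because $\im(1-1/u_i)>0$. So the roots $\xi_1,\dots,\xi_k$ of $Q$ are real.

The coefficient of $\xi^{k-1}$ vanishes, and that of $\xi^{k-2}$ is $\sum_{i<j}\kappa_t(x_i,x_j)$. Therefore $\sum_i\xi_i^2=-\sum_{i\ne j}\kappa_t(x_i,x_j)$. Since $|v_t(\x)|=|Q(0)|=\prod_i|\xi_i|$, the inequality of arithmetic and geometric means proves \eqref{eq:v}.
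\end{proof}

\section{A discrete heat equation for the cumulants}\label{sec:eq}

Let $\Omega_k\subset(\Z^d)^k$ be the set of tuples of distinct sites. We write $\x'\sim\x$ if $\x'\ne\x$ arises from $\x$ by exchanging the two endpoints of a lattice edge. Thus either one coordinate moves to a vacant neighbor, or two adjacent coordinates trade places. Define
\[
\cL f(\x)=\sum_{\x'\sim\x}\big(f(\x')-f(\x)\big),\qquad
\nabla f(\x)=\max_{\x'\sim\x}|f(\x')-f(\x)|.
\]
The operator $\cL$ generates $k$ labelled \emph{stirring particles}. Its semigroup $P_s$ has a symmetric kernel.

Let $\Delta$ be the lattice Laplacian on $(\Z^d)^k$, with rate one per edge. If $f$ is defined on all of $(\Z^d)^k$, then on $\Omega_k$ we have
\begin{equation}\label{eq:LD}
(\cL-\Delta)f(\x)=\sum_{i<j}\ind_{\{x_i\sim x_j\}}\big[f(x_j,x_i)-f(x_i,x_i)-f(x_j,x_j)+f(x_i,x_j)\big].
\end{equation}
Only the $i$th and $j$th arguments are displayed. Each bracket is a mixed second difference of $f$.

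For $I\subset[k]=\{1,\dots,k\}$, write $\x_I=(x_i)_{i\in I}$.

\begin{prop}\label{prop:eq}
If $\x\in\Omega_k$ consists of regular sites, then $\partial_t\kappa_t(\x)=\cL\kappa_t(\x)+S_t(\x)$, where
\begin{equation}\label{eq:S}
S_t(\x)=-\sum_{p<q}\ind_{\{x_p\sim x_q\}}\sum_{I\sqcup J=[k]\setminus\{p,q\}}
\big[\kappa_t(x_q,\x_I)-\kappa_t(x_p,\x_I)\big]\big[\kappa_t(x_q,\x_J)-\kappa_t(x_p,\x_J)\big].
\end{equation}
The inner sum runs over ordered pairs $(I,J)$ of possibly empty sets. For $k=1$ we have $S_t=0$.
\end{prop}

\begin{proof}
We work with formal power series modulo the relations $z_x^2=0$. Then $K_t=\sum_{A\ne\emptyset}\kappa_t(A)z^A$, where $z^A=\prod_{x\in A}z_x$. Let $z^{xy}$ be $z$ with $z_x$ and $z_y$ exchanged. The pair $\{x,y\}$ contributes
\[
c(x,y)\big(e^{K_t(z^{xy})-K_t(z)}-1\big)
\]
to $\partial_tK_t=\partial_tF_t/F_t$. The exponent equals $(z_x-z_y)U$, where
\[
U=\sum_{B\not\ni x,y}\big(\kappa_t(B\cup\{y\})-\kappa_t(B\cup\{x\})\big)z^B.
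\]
We have $(z_x-z_y)^2=-2z_xz_y$ and $(z_x-z_y)^3=0$. So the contribution is
$c(x,y)\big((z_x-z_y)U-z_xz_yU^2\big)$.

The reservoir at a site $x$ replaces $F_t$ by $F_t|_{z_x=0}$ or by $(1+z_x)F_t|_{z_x=0}$. Its contribution is therefore divisible by $z_x$. Extracting the coefficient of $z_{x_1}\cdots z_{x_k}$ proves the claim.
\end{proof}

Throughout we put $\lambda_s=\sqrt{1+s}$. Let $p_s$ be the heat kernel of $\Delta$ on $\Z^d$. Integration by parts in its Fourier representation gives the standard bound
\begin{equation}\label{eq:p}
|D^mp_s(y)|\le C_{m,M}\,\lambda_s^{-d-m}(1+|y|/\lambda_s)^{-M}
\end{equation}
for all $m,M\ge0$, where $D^m$ is any lattice difference of order $m$. The following analogue is proved in Appendix \ref{app}.

\begin{prop}[Heat kernel bounds]\label{prop:heat}
For $m,m'\in\{0,1\}$ and all $M\ge0$,
\[
|D_{\x}^mD_{\y}^{m'}P_s(\x,\y)|\le C_M\,\lambda_s^{-kd-m-m'}\big(1+|\x-\y|/\lambda_s\big)^{-M}.
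\]
Here $D_{\x}$ is the difference along any one move $\x'\sim\x$, and similarly for $D_{\y}$.
\end{prop}

\section{Separated sites and the scaling limit}\label{sec:sep}

Fix a smooth function $\chi_0(u,\tau)$ on $\R^d\times[0,\infty)$. We require that it equal $1$ if $|u|\le1/4$ and $\tau\le1/2$, and that it vanish if $|u|\ge1/2$ or $\tau\ge1$. For an integer $r\ge16$ and $0\le s\le r^2$, set
\[
\psi_s(y)=\chi_0(y/r,s/r^2)\,p_s(y),\qquad h_s=(\partial_s-\Delta)\psi_s.
\]
Then $\psi_0=\ind_{\{0\}}$ and $\psi_{r^2}=0$. The function $h_s$ and its first differences vanish unless $|y|\ge r/8$ or $s\ge r^2/2$. Thus \eqref{eq:p} and the discrete product rule give, for $m\in\{0,1\}$ and all $M$,
\begin{equation}\label{eq:psi}
\|D^m\psi_s\|_\infty\le C\lambda_s^{-d-m},\qquad \|D^mh_s\|_1\le C_M\,r^{-2-m}(\lambda_s/r)^M.
\end{equation}
In particular,
\begin{equation}\label{eq:psiint}
\int_0^{r^2}\|h_s\|_1\,\|\psi_s\|_\infty^{k-1}\dr s\le Cr^{-(k-1)d}.
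\end{equation}

\begin{lem}[Mean value formula]\label{lem:mean}
Let $r\ge16$ be an integer. Suppose that $(\x,t)$ is $r$-regular and $|x_i-x_j|>2r$ for $i\neq j$. Then
\begin{equation}\label{eq:mean}
\kappa_t(\x)=-\sum_{i=1}^k\int_0^{r^2}\sum_{\y}\kappa_{t-s}(\y)\,h_s(y_i-x_i)\prod_{j\ne i}\psi_s(y_j-x_j)\dr s.
\end{equation}
The same formula holds with $\x$ replaced by any $\x'\sim\x$.
\end{lem}

\begin{proof}
Let $I(s)=\sum_{\y}\kappa_{t-s}(\y)\prod_j\psi_s(y_j-x_j)$, so that $I(0)=\kappa_t(\x)$ and $I(r^2)=0$. The sites $y_j$ which occur are regular, distinct and pairwise nonadjacent. At such tuples Proposition \ref{prop:eq} reads $\partial_t\kappa=\Delta\kappa$. Differentiate $I$, sum by parts, and integrate in $s$. Moving one $x_j$ by a lattice step does not affect the argument.
\end{proof}

\begin{prop}\label{prop:sep}
Let $k\ge2$ and let $r\ge1$ be an integer. If $(\x,t)$ is $r$-regular and $|x_i-x_j|>2r$ for $i\ne j$, then
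\[
|\kappa_t(\x)|\le Cr^{-(k-1)d},\qquad \nabla\kappa_t(\x)\le Cr^{-(k-1)d-1}.
\]
\end{prop}

\begin{proof}
Cumulants of order $k$ of $\{0,1\}$-valued variables are bounded by a constant, so we may assume $r\ge16$. The $k$ test functions in each term of \eqref{eq:mean} have disjoint supports. Fix $y_i$ and apply \eqref{eq:avg} to the other variables. This bounds the sum over $\y$ by $2\|h_s\|_1\|\psi_s\|_\infty^{k-1}$, and \eqref{eq:psiint} gives the first estimate.

Subtracting the formulas at $\x'$ and $\x$ replaces one test function by a first difference. By \eqref{eq:psi}, this gains a factor $r^{-1}$ in the integral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By Proposition \ref{prop:sep}, the rescaled cumulants are locally bounded on the set of distinct points of $D^k$. Their discrete gradients are locally $O(1/N)$. By Arzel\`a--Ascoli, every subsequence has a further subsequence which converges locally uniformly to a continuous function $c_k$.

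Fix $\phi_i\in C_c^\infty(D)$ with disjoint supports. Let $\Lambda_N(\zeta)=N^{-d}K_{t_N}(z)$, where $z_x=\exp(\sum_i\zeta_i\phi_i(x/N))-1$. By \eqref{eq:Kbound}, these functions are holomorphic and uniformly bounded on a fixed polydisc about the origin. By \eqref{eq:pressure} they converge at real $\zeta$. By Vitali's theorem, they and their derivatives converge on the polydisc. Now
\[
\partial_{\zeta_1}\cdots\partial_{\zeta_k}\Lambda_N(0)=N^{-kd}\sum_{\x}N^{(k-1)d}\kappa_{t_N}(\x)\prod_i\phi_i(x_i/N),
\]
so every subsequential limit satisfies \eqref{eq:ck}. This identity determines $c_k$.
\end{proof}

\section{From the diffusive scale to the lattice scale}\label{sec:ind}

\subsection{Norms with one site fixed}
For $\ba\in(\Z^d)^k$, $\ell\ge1$ and a function $f$ on $\Omega_k$, define
\[
[f]_{\ba,\ell}=\max_{i\in[k]}\ \max_{y\in\Z^d}\sum_{\substack{\x\in\Omega_k:\ |\x-\ba|\le\ell\\ x_i=y}}|f(\x)|,
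\qquad [f]_\ell=\sup_{\ba}\,[f]_{\ba,\ell}.
\]
For $k=1$ these are supremum norms. They increase with $\ell$, and they satisfy
\begin{equation}\label{eq:norm}
[f]_{2\ell}\le C[f]_\ell,\qquad
[f]_{\ba,\ell}\le C\ell^{(k-1)d}\max_{|\x-\ba|\le\ell}|f(\x)|,\qquad
\sum_{|\x-\ba|\le\ell}|f(\x)|\le C\ell^d[f]_{\ba,\ell}.
\end{equation}

\begin{lem}[Smoothing]\label{lem:smooth}
Let $m\in\{0,1\}$, with $\nabla^0f=f$. Then
\[
[\nabla^mP_sf]_\ell\le C\lambda_s^{-m}\cdot
\begin{cases}[f]_\ell,&\lambda_s\le\ell,\\ (\ell/\lambda_s)^{(k-1)d}\,[f]_{\lambda_s},&\lambda_s\ge\ell.\end{cases}
\]
\end{lem}

\begin{proof}
Extend $f$ by zero to $(\Z^d)^k$. Also extend the norm $[\,\cdot\,]_\ell$ by summing over all tuples, which makes it translation invariant. By Proposition \ref{prop:heat}, $|\nabla^mP_sf|$ is bounded by the convolution of $|f|$ with a kernel of total mass $C\lambda_s^{-m}$. This gives the first case.

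For the second, split the convolution into cubes of radius $\lambda_s$. The last inequality in \eqref{eq:norm} gives $\|\nabla^mP_sf\|_\infty\le C\lambda_s^{-m-(k-1)d}[f]_{\lambda_s}$. Now use the middle inequality.
\end{proof}

\begin{lem}[The source]\label{lem:source}
If all sites within distance $\ell$ of the $a_i$ are regular, then
\[
[S_t]_{\ba,\ell}\le C\sum_{p<q}\ \sum_{I\sqcup J=[k]\setminus\{p,q\}}
\big[\nabla\kappa_t^{(|I|+1)}\big]_{(a_p,\ba_I),\ell}\,\big[\nabla\kappa_t^{(|J|+1)}\big]_{(a_p,\ba_J),\ell}.
\]
\end{lem}

\begin{proof}
Each term of \eqref{eq:S} has modulus at most $\ind_{\{x_p\sim x_q\}}\nabla\kappa_t(x_p,\x_I)\,\nabla\kappa_t(x_p,\x_J)$. Suppose that the fixed coordinate has index in $I\cup\{p\}$. We first sum over the $2d$ values of $x_q$, then over $\x_J$ with $x_p$ fixed, and then over the remaining variables. This gives the stated product. An index in $J$ is treated in the same way. If $x_q$ is fixed, then $x_p$ has only $2d$ values, and we sum the two factors separately.
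\end{proof}

\subsection{The induction}
For $1\le\ell\le R/2$ define
\[
A_k(\ell,R)=\sup\,[\kappa^{(k)}_t]_{\ba,\ell},\qquad G_k(\ell,R)=\sup\,[\nabla\kappa^{(k)}_t]_{\ba,\ell}.
\]
The suprema run over all systems satisfying Assumption \ref{ass} and all $R$-regular $(\ba,t)$. They are finite by \eqref{eq:norm}. For $1\le\ell\le R$ put
\[
\mathcal J_k(\ell,R)=\int_\ell^{2R}\lambda^{-(k-1)(d-1)}\dr\lambda,\qquad
\theta(\ell)=\theta(\ell,R)=1+\ind_{\{d=1\}}\log(R/\ell).
\]

\begin{prop}\label{prop:ind}
For all $k\ge1$ and $1\le\ell\le R/2$,
\begin{align}
A_k(\ell,R)&\le C\ell^{(k-1)d}R^{-k}\mathcal J_k(\ell,R),\label{eq:A}\\
G_k(\ell,R)&\le C\ell^{k-1}R^{-k}\,\theta(\ell)^{k-1}.\label{eq:G}
\end{align}
\end{prop}

\begin{proof}
We repeatedly use the following observation. If $(\ba,t)$ is $R$-regular, then
\begin{equation}\label{eq:half}
(\ba',\tau)\text{ is $(R/2)$-regular whenever }|\ba'-\ba|\le R/2\text{ and }\tau\ge t-R^2/2.
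\end{equation}
The same holds for subtuples of $\ba'$.

The claims are trivial for bounded $R$, so we assume that $R$ is large. It suffices to prove them for $\ell\le R/16$. Indeed, by \eqref{eq:half}, a cube of radius at most $R/2$ about $\ba$ can be covered by boundedly many cubes of radius $R/32$ with $(R/2)$-regular centers. Write
\[
n(R)=A_k(R/16,R).
\]
We argue by induction, assuming \eqref{eq:G} for all orders below $k$. Fix an $R$-regular $(\ba,t)$.

\medskip\noindent
\textbf{Step 1. Localization.} Let $\chi_\tau(\y)\in[0,1]$ be a fixed smooth function of $((\y-\ba)/R,(t-\tau)/R^2)$ with the following properties. It equals $1$ if $|\y-\ba|\le R/4$ and $t-\tau\le R^2/4$. It vanishes if $|\y-\ba|\ge R/3$ or $t-\tau\ge R^2/2$. Its first differences are $O(R^{-1})$, and $|\partial_\tau\chi|+|\cL\chi|\le CR^{-2}$ by \eqref{eq:LD}.

Extend $\chi\kappa$ and $\chi S$ by zero to $\Omega_k$. By Proposition \ref{prop:eq},
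\[
(\partial_\tau-\cL)(\chi\kappa)(\y)=(\chi S)(\y)+\kappa(\y)\,\partial_\tau\chi(\y)-\sum_{\y'\sim\y}\big(\chi(\y')-\chi(\y)\big)\kappa(\y').
\]
Apply Duhamel's formula, and exchange $\y$ and $\y'$ in the last term. For $|\x-\ba|\le R/4$ we obtain $\kappa_t(\x)=W(\x)+H(\x)$, where
\begin{align*}
W&=\int_0^{R^2/2}P_s(\chi_{t-s}S_{t-s})\dr s,\\
H(\x)&=\int_0^{R^2/2}\sum_{\y}\kappa_{t-s}(\y)\Big[P_s(\x,\y)\,(\partial_\tau\chi+\cL\chi)(\y)\\
&\hspace{3.5cm}+\sum_{\y'\sim\y}\big(P_s(\x,\y')-P_s(\x,\y)\big)\big(\chi(\y')-\chi(\y)\big)\Big]\dr s.
\end{align*}
Here $\chi$ is evaluated at time $\tau=t-s$.

Let $|\x-\ba|\le R/8+1$. The bracket vanishes unless $|\y-\ba|\le R/2$ and, in addition, $|\x-\y|\ge R/16$ or $s\ge R^2/4$. In that region Proposition \ref{prop:heat} bounds it by $CR^{-kd-2}$, and bounds its differences in $\x$ by $CR^{-kd-3}$. Also, \eqref{eq:half} and \eqref{eq:norm} give
$\sum_{|\y-\ba|\le R/2}|\kappa_{t-s}(\y)|\le CR^dn(R/2)$.
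Therefore
\begin{equation}\label{eq:H}
|H(\x)|+R\,\nabla H(\x)\le CR^{-(k-1)d}\,n(R/2),\qquad|\x-\ba|\le R/8.
\end{equation}
For $k=1$ we have $W=0$ and $A_1\le1$, so both claims follow. From now on $k\ge2$.

\medskip\noindent
\textbf{Step 2. The contribution of the source.} The two orders $|I|+1$ and $|J|+1$ in Lemma \ref{lem:source} are smaller than $k$ and add up to $k$. The induction hypothesis and \eqref{eq:half} thus give
\[
[\chi_\tau S_\tau]_\ell\le C\ell^{k-2}R^{-k}\theta(\ell)^{k-2}
\]
for $1\le\ell\le R/16$. By the first inequality in \eqref{eq:norm}, this extends to $1\le\ell\le R$. Apply Lemma \ref{lem:smooth} and change variables to $\lambda=\lambda_s$, so that $\mathrm ds=2\lambda\dr\lambda$. For $m\in\{0,1\}$ and $1\le\ell\le R$ we get
\[
[\nabla^mW]_\ell\le CR^{-k}\Big(\ell^{k-m}\theta(\ell)^{k-2}+\ell^{(k-1)d}\int_\ell^R\lambda^{-m-(k-1)(d-1)}\theta(\lambda)^{k-2}\dr\lambda\Big).
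\]
If $d\ge2$, then $\theta=1$ and $(k-1)(d-1)>0$. If $d=1$, then
\[
\ell\,\theta(\ell)^{k-2}+\int_\ell^R\theta(\lambda)^{k-2}\dr\lambda\le CR,\qquad
\int_\ell^R\theta(\lambda)^{k-2}\,\frac{\mathrm d\lambda}{\lambda}\le\theta(\ell)^{k-1}.
\]
In both cases it follows that
\begin{equation}\label{eq:W}
[W]_\ell\le C\ell^{(k-1)d}R^{-k}\mathcal J_k(\ell,R),\qquad
[\nabla W]_\ell\le C\ell^{k-1}R^{-k}\theta(\ell)^{k-1}.
\end{equation}
In particular $[W]_R\le C$.

\medskip\noindent
\textbf{Step 3. Boundedness of $n(R)$.} Let $0<\delta\le1/(100k)$ and $R\ge1/\delta$, and put $r=\lfloor\delta R\rfloor$. Take $\x\in\Omega_k$ with $|\x-\ba|\le R/16$. Order its sites by increasing first coordinate. Shift the $j$th site in this order by $5jr$ in the first coordinate direction, and call the resulting tuple $\bb$. If we move the last site first and proceed backwards, no two sites collide.

Let $Y=\{\y:|\y-\bb|\le r,\ y_1=b_1\}$. Each $\y\in Y$ has mutual distances at least $3r$. It is joined to $\x$ by at most $Cr$ stirring moves, all within distance $R/8$ of $\ba$. Hence \eqref{eq:H} gives
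\[
|H(\x)|\le|\kappa_t(\y)|+|W(\y)|+C\delta R^{-(k-1)d}n(R/2).
\]
Average over the $(2r+1)^{(k-1)d}$ tuples $\y\in Y$. The first term is at most $Cr^{-(k-1)d}$, by Proposition \ref{prop:sep}. So is the average of the second, since $[W]_R\le C$. Thus
\[
|H(\x)|\le R^{-(k-1)d}\big(C_\delta+C\delta\,n(R/2)\big).
\]
Use \eqref{eq:norm} and $[W]_R\le C$ once more, and take the supremum over systems and over $(\ba,t)$. This yields
\[
n(R)\le C_\delta+C_1\delta\,n(R/2),
\]
where $C_1$ does not depend on $\delta$. Fix $\delta$ so that $C_1\delta\le1/2$. Since $n$ is bounded on bounded intervals, iteration shows that $\sup_Rn(R)<\infty$.

\medskip\noindent
\textbf{Step 4. Conclusion.} For $\ell\le R/16$, Step 3 together with \eqref{eq:H} and \eqref{eq:norm} gives
\[
[H]_{\ba,\ell}+R\,[\nabla H]_{\ba,\ell}\le C(\ell/R)^{(k-1)d}.
\]
We have $\mathcal J_k(\ell,R)\ge\mathcal J_k(R,R)\ge C^{-1}R^{k-(k-1)d}$ and $(\ell/R)^{(k-1)d}\le(\ell/R)^{k-1}$. Adding \eqref{eq:W} proves \eqref{eq:A} and \eqref{eq:G}.
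\end{proof}

\subsection{Proof of the upper bounds}

\begin{proof}[Proof of Theorem \ref{main1}]
The claim is trivial for $R<2$. If $R\ge2$ and $r<64$, then \eqref{eq:A} gives
\[
|\kappa_t(\x)|\le A_k(1,R)\le CR^{-k}\mathcal J_k(1,R)\le CR^{-k}\mathcal J_k(r,R).
\]
If $r\ge64$, we use \eqref{eq:mean} with radius $r'=\lfloor r/4\rfloor$. For $s\le(r')^2$, the point $(\x,t-s)$ is $(R/2)$-regular. Take absolute values in \eqref{eq:mean} and sum first with $y_i$ fixed. By \eqref{eq:psiint} and \eqref{eq:A},
\[
|\kappa_t(\x)|\le C(r')^{-(k-1)d}A_k(r',R/2)\le CR^{-k}\mathcal J_k(r',R/2)\le CR^{-k}\mathcal J_k(r,R).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
We proved \eqref{eq:v} in Section \ref{sec:stable}. Theorem \ref{main1} with $k=2$ and $r=1$ gives $|\kappa_t(x_i,x_j)|\le C(d)\gamma_d(R)$, and \eqref{eq:v2} follows.

Finally, $v_t(\x)=\sum_\pi\prod_{I\in\pi}\kappa_t(\x_I)$, where $\pi$ runs over the partitions of $[k]$ without singletons. For $d=1$, each product is $O(R^{-(k-|\pi|)})$ by Theorem \ref{main1}. Since $|\pi|\le\lfloor k/2\rfloor$, the last claim follows.
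\end{proof}

\section{The lower bound}\label{sec:low}

At low density the particles are almost independent. We compare the two generating functions at real arguments, and use \eqref{eq:Kbound} to pass to their derivatives.

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\eta_0$ be the indicator of $(L\Z)^d$, and put $\varrho=L^{-d}$. By \eqref{eq:p}, we have $\rho_s\le C\varrho$ for $s\ge L^2$. Fix nonzero functions $\phi_1,\dots,\phi_k\in C_c^\infty(\R^d)$ with values in $[0,1]$, whose supports have mutual distances at least one. Constants in this proof may depend on these functions, but not on $L$ or $t$. For $|\zeta_i|\le1/2$ set
\[
z(x)=\sum_i\zeta_i\phi_i(x/\sqrt t),\qquad\Phi_{L,t}(\zeta)=\frac{K_t(z)}{\varrho\,t^{d/2}}.
\]
By \eqref{eq:Kbound}, these holomorphic functions are uniformly bounded over all $L$ and $t\ge L^2$.

Now take $\zeta\in[0,1/2]^k$, and let $z_s=p_{t-s}*z\ge0$. These functions are summable, so $F_s(z_s)$ and the series below converge absolutely. Since $F_s$ is affine in each variable,
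\[
F_s(w^{xy})-F_s(w)=(w_y-w_x)(\partial_x-\partial_y)F_s(w)-(w_x-w_y)^2\,\partial_x\partial_yF_s(w).
\]
Summing over edges gives $\partial_sF_s(w)$. When we differentiate $F_s(z_s)$, the first-order terms cancel against $\partial_sz_s=-\Delta z_s$. Hence
\begin{equation}\label{eq:tilt}
K_t(z)=\sum_{y\in(L\Z)^d}\log\big(1+p_t*z(y)\big)-\int_0^t\sum_{\{x,y\}:\,x\sim y}\big(z_s(x)-z_s(y)\big)^2\,\frac{\partial_x\partial_yF_s}{F_s}(z_s)\dr s.
\end{equation}
By negative association and $z_s\ge0$,
\[
0\le\partial_x\partial_yF_s(z_s)=\E\Big[\eta_s(x)\eta_s(y)\prod_{u\ne x,y}\big(1+z_s(u)\eta_s(u)\big)\Big]\le\rho_s(x)\rho_s(y)F_s(z_s).
\]
Convolution with $p_{t-s}$ does not increase the Dirichlet energy, so $\sum_{x\sim y}(z_s(x)-z_s(y))^2\le Ct^{d/2-1}$. Thus the integral in \eqref{eq:tilt} is at most $C(\varrho^2t^{d/2}+L^2t^{d/2-1})$.

Let $g_i>0$ be the convolution of $\phi_i$ with the centered Gaussian density of covariance $2\,\mathrm{Id}$, and define
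\[
\Phi(\zeta)=\int_{\R^d}\log\Big(1+\sum_i\zeta_ig_i(u)\Big)\dr u.
\]
By the central limit theorem and the tail bound \eqref{eq:p}, the first sum in \eqref{eq:tilt} is $\varrho\,t^{d/2}(\Phi(\zeta)+o(1))$ as $t\to\infty$, uniformly in $\zeta\in[0,1/2]^k$. Consequently
\begin{equation}\label{eq:close}
\limsup_{t\to\infty}\ \sup_{\zeta\in[0,1/2]^k}|\Phi_{L,t}(\zeta)-\Phi(\zeta)|\le CL^{-d}.
\end{equation}

Write $\partial=\partial_{\zeta_1}\cdots\partial_{\zeta_k}$. We claim that $\liminf_{t\to\infty}|\partial\Phi_{L,t}(0)|>0$ for some $L$. If not, then by \eqref{eq:close} we can choose $t_L\ge L^2$ such that $\partial\Phi_{L,t_L}(0)\to0$, while $\Phi_{L,t_L}\to\Phi$ on $[0,1/2]^k$. Vitali's theorem then gives $\partial\Phi(0)=0$. This is impossible, since
\[
\partial\Phi(0)=(-1)^{k-1}(k-1)!\int\prod_ig_i\ne0.
\]

For such an $L$ there is $c>0$ such that, for all large $t$,
\[
\Big|\sum_{\x}\kappa_t(\x)\prod_i\phi_i(x_i/\sqrt t)\Big|\ge c\,t^{d/2}.
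\]
The sum has at most $Ct^{kd/2}$ nonzero terms, each with mutual distances at least $\sqrt t$. One of them gives the required bound.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:heat}: heat kernel bounds for stirring particles}\label{app}

Write $\omega_s(\x,\y)=1+|\x-\y|/\lambda_s$.

\medskip\noindent
\textbf{Step 1. The kernel.} Start the exclusion process on $\Z^d$ with particles at $x_1,\dots,x_k$. Then $P_s(\x,\y)$ is at most the probability that all the $y_i$ are occupied at time $s$. By negative association,
\[
P_s(\x,\y)\le\prod_i\sum_jp_s(y_i-x_j)\le C\lambda_s^{-kd}.
\]
Each stirring particle is marginally a simple random walk. Hence $\sum_{\y}P_s(\x,\y)\omega_s(\x,\y)^M\le C_M$ for every $M$. In the Chapman--Kolmogorov equation at time $s/2$, the intermediate tuple is at distance at least $|\x-\y|/2$ from $\x$ or from $\y$. Combining the two bounds with the symmetry of $P_{s/2}$ proves the case $m=m'=0$.

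Let $\mathcal A$ be the set of tuples with two adjacent coordinates. Summing the bound just proved over $\mathcal A$ gives
\begin{equation}\label{eq:adj}
\|P_s\ind_{\mathcal A}\|_\infty\le C\lambda_s^{-d}\le C\lambda_s^{-1}.
\end{equation}

\medskip\noindent
\textbf{Step 2. Comparison with independent walks.} Let $P^0_s=e^{s\Delta}$ on $(\Z^d)^k$, and let $E_s=P_s-P_s^0$. For $f:(\Z^d)^k\to[-1,1]$, Duhamel's formula gives, on $\Omega_k$,
\begin{equation}\label{eq:E}
E_sf=\int_0^sP_u(\cL-\Delta)P^0_{s-u}f\dr u.
\end{equation}
By \eqref{eq:LD} and \eqref{eq:p}, we have $|(\cL-\Delta)P^0_{s-u}f|\le C\lambda_{s-u}^{-2}\ind_{\mathcal A}$. With \eqref{eq:adj}, this gives $\|E_sf\|_\infty\le C\lambda_s^{-1}\log(2+s)$. Since $\|\nabla P_s^0f\|_\infty\le C\lambda_s^{-1}$, we obtain the preliminary bound
\[
\|\nabla P_sf\|_\infty\le C\lambda_s^{-1}\log(2+s).
\]
Now write $P_u=P_{u/2}P_{u/2}$ in \eqref{eq:E}. Use the preliminary bound for the outer factor and \eqref{eq:adj} for the inner one. This gives
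\[
\|\nabla E_sf\|_\infty\le C\int_0^s\frac{\log(2+u)}{(1+u)(1+s-u)}\dr u\le C\,\frac{\log^2(2+s)}{1+s}\le C\lambda_s^{-3/2}.
\]
Equivalently, $\sum_{\y}|D_{\x}E_s(\x,\y)|\le C\lambda_s^{-3/2}$.

\medskip\noindent
\textbf{Step 3. The gradients.} Under both $P_s$ and $P_s^0$, every moment of $\omega_s$ is bounded uniformly in $s$. By H\"older's inequality,
\[
\sum_{\y}|D_{\x}E_s|\,\omega_s^M\le\Big(\sum_{\y}|D_{\x}E_s|\Big)^{2/3}\Big(\sum_{\y}|D_{\x}E_s|\,\omega_s^{3M}\Big)^{1/3}\le C_M\lambda_s^{-1}.
\]
The same bound holds for $P_s^0$ by \eqref{eq:p}, and hence for $P_s$. Compose $D_{\x}P_{s/2}$ with $P_{s/2}$, and use Step 1 together with $\omega_s(\x,\y)\le\omega_s(\x,\bb)\,\omega_s(\bb,\y)$. This proves the case $(m,m')=(1,0)$. The case $(0,1)$ follows by symmetry. Composing these two bounds at time $s/2$ proves the case $(1,1)$.\qed

\end{document}
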